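# Random multiplicative functions on Piatetski-Shapiro sequences: every exponent, and the transition to critical chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Steinhaus random multiplicative function. For every non-integer $c>1$ we determine the limit law, all moments, and the exact law of the iterated logarithm for $\sum_{n\le N}f(\lfloor n^c\rfloor)$. The limit is Gaussian exactly when $c$ is not a ratio of logarithms of rational numbers. For $c\to1$ we determine the whole transition from Gaussian behaviour to better than square-root cancellation. This answers the questions left open by Zhu and Zhang.

## 1. Introduction

A Steinhaus function $f$ is completely multiplicative, with the $f(p)$ independent and uniform on the unit circle. A Rademacher function is multiplicative and supported on squarefree integers, with the $f(p)$ independent uniform signs. Unless stated otherwise, $f$ is Steinhaus and $Z$ is a standard complex Gaussian independent of everything else. For non-integer $c>1$ put
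$$\mathcal P_c=\{\lfloor n^c\rfloor:n\ge1\},\qquad S_c(x)=\sum_{m\in\mathcal P_c,\ m\le x}f(m).$$
This sum has $x^{1/c}+O(1)$ terms.

### Previous results

Let $T(x)=(\log\log x)^{1/4}x^{-1/2}\sum_{m\le x}f(m)$. Harper [H] proved that $\mathbb E|T(x)|^q\asymp_q1$ for $0<q<2$. Gorodetsky and Wong [GW] proved that
$$T(x)\xrightarrow{d}\sqrt{W_\infty}\,Z,\tag{1.1}$$
where the random variable $W_\infty\in(0,\infty)$ is an integral of a critical multiplicative chaos measure.

Zhu and Zhang [ZZ] proved that $\mathbb E|S_c(x)|=o(x^{1/(2c)})$ when $(c-1)\log x\to0$. For *almost every* fixed $c<8/7$, they showed that $\mathcal P_c$ has asymptotically minimal multiplicative energy, and deduced a Gaussian limit from the criterion of [SX]. They also found exponents for which the energy is not minimal. Their theorem gives the limit law for no specified $c$, and they left the transition between the two regimes open.

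### New results

For a reduced fraction $a/b>0$ write $H(a/b)=\max(a,b)$ and $f(a/b)=f(a)\overline{f(b)}$. Define
$$\Gamma_c=\{s\in\mathbb Q_{>0}:s^{1/c}\in\mathbb Q\},\qquad W_c=\sum_{s\in\Gamma_c}\frac{f(s)}{H(s)H(s^{1/c})}.$$

**Theorem 1.** *Let $c>1$ be any non-integer. The series $W_c$ converges absolutely and is nonnegative. Moreover:*

*(a) $x^{-1/(2c)}S_c(x)\to\sqrt{W_c}\,Z$, in distribution and with all moments.*

*(b) Almost surely,*
$$\limsup_{x\to\infty}\frac{|S_c(x)|}{\sqrt{x^{1/c}\log\log x}}=\sqrt{W_c}.$$

In particular, the multiplicative energy of the first $N$ terms of $\mathcal P_c$ is asymptotic to
$$2N^2\sum_{s\in\Gamma_c}\big(H(s)H(s^{1/c})\big)^{-2}.$$
So the limit is Gaussian, and the energy is minimal, **if and only if $c$ is not of the form $\log s/\log r$ with rational $r,s>1$**. By the Gelfond–Schneider theorem, every algebraic irrational $c$ gives a Gaussian limit. No rational $c$ does. For $c=3/2$ the energy constant is $4\zeta(9)/\zeta(10)-2$.

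**Theorem 2.** *Let $c=c(x)>1$ tend to $1$. Put $\delta=x^{1/c-1}$ and $\ell=\sqrt{\log\log x}$.*

*(a) If $(1-\delta)\ell\to\lambda<\infty$, then $\sqrt{\ell/x}\;S_c(x)\xrightarrow{d}\sqrt{W_\infty+\lambda}\;Z$.*

*(b) If $(1-\delta)\ell\to\infty$, then $S_c(x)/\sqrt{\delta(1-\delta)x}\xrightarrow{d}Z$.*

*Whatever the rate at which $c\to1$,*
$$\mathbb E|S_c(x)|\sim\tfrac{\sqrt\pi}{2}\,x^{1/(2c)}\;\mathbb E\sqrt{1-\delta+W_\infty/\ell}.$$

Thus, as $c\to1$, better than square-root cancellation holds **if and only if** $(c-1)\log x\to0$. If $(c-1)\log x\to\tau\in(0,\infty]$, then $x^{-1/(2c)}S_c(x)$ tends to a Gaussian of variance $1-e^{-\tau}$. The shape of the law changes earlier, when $(c-1)\log x\asymp(\log\log x)^{-1/2}$.

The main arithmetic input for Theorem 1 is a bilinear estimate that holds however sparse $\mathcal P_c$ is. Throughout, $u\sim U$ means $U\le u<2U$.

**Theorem 3.** *For every non-integer $c>1$ there is $\eta>0$ such that, for all $U,V\ge1$, the matrix $(1_{uv\in\mathcal P_c})_{u\sim U,\,v\sim V}$ has operator norm $\ll_c(UV)^{1/(2c)}\min(U,V)^{-\eta}$.*

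Theorem 5 below turns such estimates into limit theorems for general sets. It also gives a Rademacher version of Theorem 1, unconditional for $c<149/87$ (Section 5), and the following result.

**Corollary 4.** *Let $P\in\mathbb Z[t]$ be positive on $\mathbb N$ and have at least two distinct complex roots. Almost surely,*
$$\limsup_{N\to\infty}\frac{|\sum_{n\le N}f(P(n))|}{\sqrt{N\log\log N}}=1.$$
*If $f$ is Rademacher and $\{n:P(n)\text{ is squarefree}\}$ has density $\kappa_P$, the limsup is $\sqrt{2\kappa_P}$.*

Shala [S], following [KSX] and [CS], proved that this limsup is positive and finite (assuming $\kappa_P>0$ in the Rademacher case). Corollary 4 identifies its value.

## 2. The arithmetic of $\mathcal P_c$

Fix $c$. Write $\mathcal P=\mathcal P_c$, $\gamma=1/c$ and $N=x^\gamma$, with $x$ large. If $m=\lfloor n^c\rfloor$, call $n$ the *index* of $m$. Then
$$0\le n-m^\gamma\le m^{\gamma-1}.\tag{2.1}$$
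Let $C_x(s)$ be the number of pairs $m,m'\in\mathcal P\cap[1,x]$ with $m/m'=s$. Note that $C_x(s)=C_x(1/s)$.

**Lemma 2.1.** *For each $B\ge1$ there is $\sigma>0$ with the following property. If $K\ge2$ and $K^{1/B}\le\lambda K^c\le K^B$, then for every arc $I\subset\mathbb R/\mathbb Z$,*
$$\#\{k\le K:\lambda k^c\in I\}=K|I|+O_{c,B}(K^{1-\sigma}).$$

*Proof.* Discard $k\le K^{1-1/(2Bc)}$, and apply the Erdős–Turán inequality [KN] with frequencies $1\le h\le K$. On a remaining dyadic block $k\sim K'$ we have $K'\ge K^{1/2}$, and $F=h\lambda K'^c$ lies in $[K^{1/(2B)},K^{B+1}]$. Since $c\notin\mathbb Z$, van der Corput's estimate [GK, Theorem 2.9] gives, on any subinterval of the block and for each fixed $j\ge2$,
$$\sum_k e(h\lambda k^c)\ll K'(F/K'^j)^{1/(2^j-2)}+K'/F.$$
Take $j>2B+2$. ∎

Consequently there is $\sigma_0\in(0,1/2]$ such that, for all integers $p,q\ge1$,
$$\#\{n\le2N:\ p\mid n,\ q\mid\lfloor n^c\rfloor\}\ll\frac N{pq}+N^{1-\sigma_0}.\tag{2.2}$$
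Indeed, the count is trivially $O(N^{1/2})$ if $p>N^{1/2}$ or $q>N^{c-1/2}$. Otherwise apply Lemma 2.1 with $K=2N/p$, $\lambda=p^c/q$, $B=2c$ and $I=[0,1/q)$.

**Lemma 2.2.** *For fixed $s$, the ratio $C_x(s)/N$ tends to $1/(H(s)H(s^\gamma))$ if $s\in\Gamma_c$, and to $0$ otherwise.*

*Proof.* We may assume $s=a/b>1$, in lowest terms. By (2.1), the indices of a counted pair satisfy $n'-s^{-\gamma}n=O_s(n^{1-c})$. If $s^\gamma$ is irrational, such $n$ have density zero by Weyl's theorem.

If $s^\gamma=p/q$ in lowest terms, then for large $n$ we must have $(n,n')=(pt,qt)$. Put $\lambda=p^c/a=q^c/b$. The two terms are $\lfloor a\lambda t^c\rfloor$ and $\lfloor b\lambda t^c\rfloor$. Their ratio is $a/b$ exactly when $\{\lambda t^c\}<1/a$. Apply Lemma 2.1 to $t\le N/p+O(1)$. ∎

We need uniform control of these correlations, although $c$ may be extremely close to numbers $\log s/\log r$. We obtain it from a determinant argument in the style of [BP]. Fix $\theta>0$ with
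$$\theta<\sigma_0,\qquad4\theta<c-1,\qquad(14+2c)\theta\le\tfrac12,$$
and put $\alpha=\theta/3$.

**Lemma 2.3.** *For $1\le L\le N^\alpha$ we have $\sum_{L<H(s)\le N^\alpha}C_x(s)\ll NL^{-1/3}$.*

*Proof.* Call a reduced fraction $s=a/b>1$ *popular* if $C_x(s)>2N^{1-\theta}$. The other $s>1$ contribute $O(N^{2\alpha+1-\theta})=O(N/L)$.

*Step 1: a popular ratio gives an approximate relation.* Let $s$ be popular and put $\xi=s^{-\gamma}$. At least half of its pairs have indices $n>n'>N^{1-\theta}$. We retain only these. By (2.1) they satisfy
$$|n'-\xi n|\le\Delta:=N^{-(c-1)/2}.$$
Two of the retained $n$ differ by $O(N^\theta)$. Subtracting their inequalities gives coprime $p,q\ge1$ with $p\ll N^\theta$ and $|\beta|\le2\Delta$, where $\beta=p\xi-q$. Every retained pair satisfies
$$|pn'-qn-n\beta|\le p\Delta.$$

Suppose $|\beta|\ge1/(4N)$. Then the number of $n\le2N$ with $\|n\beta\|\le p\Delta$ is
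$$\ll(N|\beta|+1)(p\Delta/|\beta|+1)\ll Np\Delta=o(N^{1-\theta}),$$
which contradicts popularity. Hence $|\beta|<1/(4N)$, and so $pn'=qn$ for every retained pair.

Thus $p\mid n$ and $a\mid\lfloor n^c\rfloor$. Since $\theta<\sigma_0$, popularity and (2.2) give
$$C_x(s)\ll\frac N{ap},\qquad ap\ll N^\theta,\qquad\Big|\frac ba-\Big(\frac qp\Big)^c\Big|\ll\frac1N.\tag{2.3}$$
In particular, distinct popular $s$ give distinct fractions $r=q/p\in(0,1)$.

*Step 2: there are few approximate relations.* Take four popular ratios with $a_i\sim A$, $p_i\sim P$ and $r_i\sim\varrho$. Write $r_i=\varrho t_i$ and $y_i=b_i/a_i$. By (2.3),
$$D:=\det(1,r_i,y_i,r_iy_i)_{i\le4}=\varrho^{2+2c}\det(1,t_i,t_i^c,t_i^{1+c})_{i\le4}+O(1/N).$$

A nontrivial combination of $1,t,t^c,t^{1+c}$ has at most three positive zeros, counted with multiplicity. Therefore the last determinant, divided by $\prod_{i<j}(t_j-t_i)$, extends to a continuous nonvanishing function on $[1,2]^4$.

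Since $\varrho\gg1/P$ and $|t_i-t_j|\gg P^{-2}$, the main term is $\gg P^{-14-2c}\gg N^{-1/2}$ in absolute value. Hence
$$0<|D|\ll\max|t_i-t_j|^6.$$
But $D\prod a_ip_i$ is an integer, so $\max|t_i-t_j|\gg(AP)^{-2/3}$.

Summing over dyadic $\varrho$, there are $O((AP)^{2/3}\log2P)$ popular ratios with $a\sim A$ and $p\sim P$. By (2.3), those of height greater than $L$ contribute
$$\ll N\sum_{\substack{A\ge L/2,\ P\ge1\\\text{dyadic}}}(AP)^{-1/3}\log2P\ll NL^{-1/3}.\qquad∎$$

### Proof of Theorem 3

Put $x=4UV$, which we may assume large. Regard the matrix as a bipartite graph.

**Case 1: $2\min(U,V)\le N^\alpha$.** Say $U\le V$. The number of common neighbours of $u$ and $u'$ is $O(N/U)$ by (2.2), and is also at most $C_x(u/u')$. Use the first bound when $H(u/u')\le L:=U^{1/3}$, and Lemma 2.3 otherwise. Each row sum of the Gram matrix is then
$$\ll L^2N/U+NL^{-1/3}\ll NU^{-1/9}.$$
This bounds the squared norm.

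**Case 2: $U,V>N^\alpha/2$.** It suffices to show that the squared norm is at most $N^{1-\varepsilon}$ for some fixed small $\varepsilon>0$. Suppose not.

*Step 1: a dense rectangle.* By the divisor bound the graph has at most $N^{1+o(1)}$ edges. By (2.2) all degrees are $O(N^{1-\alpha})$. Split both vertex sets dyadically by degree. Some block $\mathcal U\times\mathcal V$, with degrees $\sim d_1$ and $\sim d_2$, has squared norm at least $N^{1-\varepsilon-o(1)}$.

Let $P=|\mathcal U|$ and $Q=|\mathcal V|$, and let $E$ be the number of edges in the block. Its squared norm is at most $\min(E,4d_1d_2)$, while $Pd_1,Qd_2\le N^{1+o(1)}$. Together with the degree bound, this gives
$$N^{1-2\varepsilon}\le E\le PQ\le N^{1+2\varepsilon},\qquad P,Q\gg N^{\alpha-2\varepsilon}.\tag{2.4}$$
By symmetry assume $U/P\le V/Q$. Then $(U/P)^2\le N^{c-1+2\varepsilon}$. With $\Delta=N^{1-c}$, this says
$$\Delta U\le PN^{\varepsilon-(c-1)/2}.\tag{2.5}$$

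*Step 2: nearby vertices have few common neighbours.* Let $v<v'$ lie in $\mathcal V$. Put
$$w=v'^\gamma-v^\gamma,\qquad K=4U^\gamma w\asymp N(v'-v)/V.$$
If $u$ is a common neighbour, the indices of $uv'$ and $uv$ differ by a positive integer $k=u^\gamma w+O(\Delta)$. Since $\Delta\to0$, we have $K\ll k\le K$ and
$$u=w^{-c}k^c+O(\Delta U/K).$$
Each $k$ therefore gives $O(1+\Delta U/K)$ values of $u$. It gives none unless $\|w^{-c}k^c\|\ll\Delta U/K$.

Now $w^{-c}K^c=4^cU$. So if $K\ge N^{\alpha/2}$, Lemma 2.1 applies with $B=3c/\alpha$. If $K<N^{\alpha/2}$ or $K<\Delta U$, we count the $k$ trivially. In all cases the number of common neighbours is
$$\ll\Delta U+N^{\alpha/2}+KN^{-\sigma_1},\tag{2.6}$$
where $\sigma_1>0$ depends only on $c$.

*Step 3: contradiction.* Put $J=\lfloor E/(4P)\rfloor$, which is large by (2.4). Cut $[V,2V)$ into $J$ equal intervals, and cut again after every $\lceil Q/J\rceil$-th element of $\mathcal V$. This partitions $\mathcal V$ into at most $2J$ cells.

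Let $d(u,I)$ be the number of neighbours of $u\in\mathcal U$ in the cell $I$. By Cauchy–Schwarz,
$$\sum_{u,I}d(u,I)\big(d(u,I)-1\big)\ge\frac{E^2}{2JP}-E\ge E.$$
The left side is the total number of common neighbours in $\mathcal U$ of ordered pairs $v\ne v'$ lying in one cell. There are at most $Q^2/J\ll QN^{4\varepsilon}$ such pairs, and each has $K\ll N/J\ll PN^{2\varepsilon}$.

By (2.4)–(2.6), each pair has $O(PN^{2\varepsilon-\sigma_2})$ common neighbours, where $\sigma_2=\min((c-1)/2,\alpha/2,\sigma_1)$. Hence
$$N^{1-2\varepsilon}\le E\ll PQN^{6\varepsilon-\sigma_2}\le N^{1+8\varepsilon-\sigma_2}.$$
This is false if $10\varepsilon<\sigma_2$. ∎

## 3. A general limit theorem

For $\mathcal A\subset\mathbb N$ put $\mathcal A(x)=\mathcal A\cap[1,x]$, and define $C_x(s)$ for $\mathcal A$ as above. Write $S_{\mathcal E}=\sum_{m\in\mathcal E}f(m)$. Assume that the following hold for some $\gamma\in(0,1]$, $\eta>0$ and integer $C\ge1$.

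**(A1)** For $q\le x^\eta$, $\ \#\{m\in\mathcal A(x):q\mid m\}\ll x^\gamma\prod_{p^a\|q}Cp^{-\lceil a/C\rceil}$.

**(A2)** For $U,V\ge1$, the matrix $(1_{uv\in\mathcal A})_{u\sim U,v\sim V}$ has norm $\ll(UV)^{\gamma/2}(\log2UV)^C\min(U,V)^{-\eta}$.

**(A3)** Each limit $\rho(s)=\lim_x x^{-\gamma}C_x(s)$ exists, and
$$\psi(L):=\limsup_{x\to\infty}\ x^{-\gamma}\sum_{L<H(s)\le x^\eta}C_x(s)\longrightarrow0\quad(L\to\infty).$$

By (A3), $\sum\rho(s)<\infty$, so $W=\sum_s\rho(s)f(s)$ is bounded. Also $W\ge0$. Indeed, for every polynomial $Q$ in finitely many $f(p)$ and $\overline{f(p)}$,
$$\mathbb E[W|Q|^2]=\lim x^{-\gamma}\mathbb E|S_{\mathcal A(x)}Q|^2\ge0.$$

**Theorem 5.** *Assume (A1)–(A3). Either let $f$ be Steinhaus and $\nu=1$, or let $f$ be Rademacher, $\mathcal A$ consist of squarefree numbers, $Z$ be a standard real Gaussian, and $\nu=2$. Then $x^{-\gamma/2}S_{\mathcal A(x)}\to\sqrt W Z$ in distribution and with all moments. Almost surely,*
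$$\limsup_{x\to\infty}\frac{|S_{\mathcal A(x)}|}{\Phi(x)}=\sqrt{\nu W},\qquad\Phi(x):=\sqrt{x^\gamma\log\log x}.$$

Let $\tau_n$ be the $n$-fold divisor function. The next lemma uses a device of Landreau [L].

**Lemma 3.1.** *Under (A1) there is $C_1$ such that, for large $x$ and all $n\ge2$,*
$$\sum_{m\in\mathcal A(x)}\tau_n(m)^2\le x^\gamma(\log x)^{n^{C_1}}.$$

*Proof.* Start from the prime factors of $m\le x$, and merge two factors whenever their product is at most $x^\eta$. This writes $m$ as a product of at most $B=\lceil2/\eta\rceil+1$ factors, each prime or at most $x^\eta$. With $k=n^{2B}$, it follows that
$$\tau_n(m)^2\le k\sum_{q\mid m,\ q\le x^\eta}\tau_k(q).$$
By (A1), the sum in the lemma is therefore
$$\ll kx^\gamma\prod_{p\le x}\Big(1+C\sum_{a\ge1}\tau_k(p^a)p^{-\lceil a/C\rceil}\Big).$$
Each factor is at most $C(1-2^{-1/C})^{-k}$. For $p>2k^C$ it is $1+O(k^C/p)$, since $\tau_k(p^a)\le k^a$. So the product is $\exp(O(k^{C+1}\log\log x))$. ∎

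Put $R=\exp((\log x)^{3/4})$, and call $m,m'$ *close* if $H(m/m')\le R$. Let $G$ be a simple graph on $\{1,\dots,n\}$. Call a tuple $(m_1,\dots,m_n)$ *$G$-factorable* if
$$m_i=a_i\prod_{j:\,ij\in G}d_{ij}$$
for some positive integers $d_{ij}=d_{ji}$ (the *labels*) and $a_i\le\log x$.

Matching up prime factors gives two examples, both with $a_i=1$:

- A solution of $m_1\cdots m_k=m_{k+1}\cdots m_n$ is factorable for the complete bipartite graph.
- A tuple of squarefree numbers with square product is factorable for the complete graph.

The next proof is in the spirit of the contraction estimates behind the fourth moment theorem; see [NP].

**Lemma 3.2 (pairing).** *There is $\kappa\in(0,1/4)$ with the following property. Let $x$ be large, $n\le(\log x)^\kappa$ and $x_1,\dots,x_n\in[\sqrt x,x]$. For all but at most*
$$\exp\big(-(\log x)^{1/3}\big)\prod_i x_i^{\gamma/2}$$
*of the $G$-factorable tuples in $\prod\mathcal A(x_i)$, the pairs $\{i,j\}$ with $m_i,m_j$ close form a perfect matching contained in $G$.*

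*Proof.* Put $K=\exp(\sqrt{\log x})$ and $\Lambda=(\log x)^{(n+1)^{C_1}+C+2}$.

*Step 1: two large labels at one vertex.* Fix the $a_h$ and two edges $ij,il$. We count labellings with $d_{ij},d_{il}\ge K$.

Let $T_h$ be the indicator of $m_h\in\mathcal A(x_h)$, as a function of the labels at $h$. Include the conditions $d_{ij},d_{il}\ge K$ in $T_i$. The count is $\sum_d\prod_hT_h$, and Lemma 3.1 gives $\|T_h\|_2\le\Lambda x_h^{\gamma/2}$.

View $T_i$ as a matrix, with rows indexed by $u=d_{ij}$ and columns by the other labels at $i$. A nonzero column determines $v=m_i/u\ge K$. By (A2) and dyadic decomposition, the matrix $M=(1_{uv\in\mathcal A(x_i)})_{u,v\ge K}$ has norm $\ll\Lambda K^{-\eta}x_i^{\gamma/2}$.

The nonzero columns of $T_i$ with $\tau_n(v)\le K^\eta$ are columns of $M$, each repeated at most $K^\eta$ times. The other columns contain at most $K^{-\eta}\sum_{m\in\mathcal A(x_i)}\tau_n(m)^2$ nonzero entries. Hence
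$$\|T_i\|_{\rm op}\ll\Lambda K^{-\eta/2}x_i^{\gamma/2}.$$

Since $G$ is simple, $T_i$ and $T_j$ share only the variable $d_{ij}$. So $T'=\sum_{d_{ij}}T_iT_j$ satisfies $\|T'\|_2\le\|T_i\|_{\rm op}\|T_j\|_2$. Every remaining label occurs in exactly two of the factors $T'$ and $T_h$ ($h\ne i,j$). Merging two factors at a time by Cauchy–Schwarz bounds the sum by the product of their $\ell^2$ norms.

Summing over $i,j,l$ and the $a_h$ gives
$$\ll n^3(\Lambda\log x)^nK^{-\eta/2}\prod x_h^{\gamma/2}.$$
This is negligible if $\kappa(C_1+1)<1/4$.

*Step 2: the remaining tuples.* Now the edges with label at least $K$ form a matching. Matched entries are close, and unmatched entries are at most $K^n\le R$. There are at most $n^n$ matchings.

A matched pair has $O(R^2(x_ix_j)^{\gamma/2})$ possible values. An unmatched entry has at most $R\le Rx^{-\gamma/4}x_i^{\gamma/2}$. If the matching is perfect but there is a further close pair, then one matched pair has at most $R^4$ values once the others are fixed.

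So the tuples with an unmatched entry or a further close pair number at most
$$n^{n+2}\,O(R^4)^n\,x^{-\gamma/4}\prod x_i^{\gamma/2}.$$
This is negligible because $R^n=x^{o(1)}$. ∎

**Proof of convergence in Theorem 5.** Put $W^{(x)}=x^{-\gamma}\sum_{H(s)\le R}C_x(s)f(s)$. By (A3), $W^{(x)}\to W$ uniformly in $f$.

A mixed moment of $S_{\mathcal A(x)}$ of order $n$ counts the tuples in one of the two examples above. If $n=2k$, the number of those tuples that are close along a given perfect matching of $G$ is exactly $x^{k\gamma}\mathbb E(W^{(x)})^k$. The number of perfect matchings of $G$ is the corresponding moment of $Z$.

By Lemma 3.2, the tuples that are close along no perfect matching, or along more than one, number $o(x^{n\gamma/2})$. So all moments converge to those of $\sqrt WZ$. These determine the law, since $W$ is bounded. ∎

## 4. The iterated logarithm in Theorem 5

For $\mathcal E\subset\mathcal A(x)$, let $Q(\mathcal E)$ be the number of close pairs in $\mathcal E\times\mathcal A(x)$.

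**Lemma 4.1.** *For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, for large $x$ and all $\mathcal E\subset\mathcal A(x)$ with $|\mathcal E|\le\varepsilon'x^\gamma$,*
$$Q(\mathcal E)\le\varepsilon x^\gamma,\qquad\mathbb P\Big(\max_y|S_{\mathcal E\cap[1,y]}|>\varepsilon\Phi(x)\Big)\ll_\varepsilon(\log x)^{-2}.$$

*Proof.* For each fixed $L$ we have $Q(\mathcal E)\le L^2|\mathcal E|+(\psi(L)+o(1))x^\gamma$. So $Q(\mathcal E)/x^\gamma$ is as small as we wish when $\varepsilon'$ is small.

List $\mathcal E$ in increasing order and cut it into blocks of $h$ elements, the last possibly shorter. Here $h\asymp x^\gamma(\log x)^{-B}$ is a power of two and $B$ is a large constant. For every finite set $I$,
$$\mathbb E|S_I|^4\le\Big(\sum_{m\in I}\tau_3(m)\Big)^2\le|I|\sum_{m\in I}\tau_3(m)^2.$$
The first inequality follows from Cauchy–Schwarz in the Steinhaus case, and is Bonami's inequality [B] in the Rademacher case.

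A partial sum within a block is a sum over $O(\log x)$ dyadic sub-blocks. So the largest such partial sum, over all blocks, has fourth moment
$$\ll(\log x)^3h\sum_{m\in\mathcal A(x)}\tau_3(m)^2\ll x^{2\gamma}(\log x)^{-2}.$$

There are $O((\log x)^B)$ initial segments $\mathcal E'$ made of whole blocks. With $k=\lceil\log\log x\rceil$, Lemma 3.2 gives
$$\mathbb E|S_{\mathcal E'}|^{2k}\le(2kQ(\mathcal E))^k+x^{k\gamma}.$$
For small $\varepsilon'$, Markov's inequality gives $\mathbb P(|S_{\mathcal E'}|>\varepsilon\Phi(x)/2)\ll(\log x)^{-B-2}$. ∎

**Comparison with independent variables.** Fix $\varepsilon\in(0,1/2)$ and take $\varepsilon'$ from Lemma 4.1. Choose $L$ with $\psi(L)<\varepsilon'/2$. Write $m=m^-m^+$, where $m^-$ is the part of $m$ composed of primes at most $L$.

For a large constant $D$, let $\mathcal B(y)$ be the set of $m\in\mathcal A\cap(y/D,y]$ such that

- $m^-\le D$, and
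- no $m'\in\mathcal A$ with $m'<m$ satisfies $L<H(m/m')\le m^\eta$.

If $m^->D$, then $m$ is divisible by a power of some $p\le L$ that exceeds $D^{1/L}$. So by (A1) and (A3) we may choose $D$ with
$$|\mathcal A(y)\setminus\mathcal B(y)|\le\varepsilon'y^\gamma\quad\text{for all large }y.\tag{4.1}$$

Let $m\in\mathcal B(y)$ and $m'\in\mathcal B(y')$, with $y,y'\in[\sqrt x,x]$ and $x$ large. If $m,m'$ are close, then $H(m/m')\le L$, so $m^+=m'^+$. Conversely, if $m^+=m'^+$, then $H(m/m')\le D$, so they are close.

From now on condition on the values $f(p)$, $p\le L$. Then
$$S_{\mathcal B(y)}=\sum_bw_b(y)f(b),\qquad|w_b(y)|\le D,$$
where $b$ runs over the values of $m^+$. These lie in $(y/D^2,y]$.

Put $v(y)=y^{-\gamma}\sum_b|w_b(y)|^2$. Then $y^\gamma v(y)$ is the sum of $f(m/m')$ over close pairs in $\mathcal B(y)$, taking $x=y$. By (4.1) and Lemma 4.1, $|v(y)-W^{(y)}|\le2\varepsilon$. Hence
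$$|v(y)-W|\le3\varepsilon\quad\text{for large }y,\text{ uniformly in }f.\tag{4.2}$$

Let $S_y^*=\sum_bw_b(y)z_b$, where the $z_b$ are independent and distributed like $f(2)$. We claim:

> (∗) For $y$ ranging over $[\sqrt x,x]$, each conditional mixed moment of order at most $(\log x)^\kappa$ of the variables $y^{-\gamma/2}S_{\mathcal B(y)}$ differs from that of the $y^{-\gamma/2}S_y^*$ by at most $\exp(-(\log x)^{1/3})$.

To see this, expand both moments as sums over tuples $(m_i)$ with the same unimodular weights. A tuple contributes to the second moment exactly when the $m_i^+$ are equal along a perfect matching of $G$, and it then contributes equally to the first. Any other tuple contributing to the first is $G$-factorable with $a_i=m_i^-$, and is exceptional in Lemma 3.2. This proves (∗).

**Upper bound.** Let $k=\lceil\log\log x\rceil$. Khintchine's inequality gives $\mathbb E|S_x^*|^{2k}\le k!\,(\nu v(x)x^\gamma)^k$. By (∗) and Markov's inequality,
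$$\mathbb P\Big(|S_{\mathcal B(x)}|^2>(1+\varepsilon)\nu(v(x)+\varepsilon)kx^\gamma\Big)\ll\frac{\sqrt k}{(e(1+\varepsilon))^k}+(\varepsilon k)^{-k}\ll(\log x)^{-1-\varepsilon/2}.$$
This is summable along any geometric progression $x_j$. Since $|\mathcal A(x)|=(\rho(1)+o(1))x^\gamma$, we can choose its ratio so close to $1$ that $|\mathcal A\cap(x_{j-1},x_j]|\le\varepsilon'x_j^\gamma$ for large $j$.

Apply Lemma 4.1 to these sets and to those in (4.1). By Borel–Cantelli and (4.2), the limsup is almost surely at most $\sqrt{(1+\varepsilon)\nu(W+4\varepsilon)}+O(\varepsilon)$.

**Lower bound.** We use a second moment over pairs of scales, as is also done in [S]. Suppose the conditioning is such that $v(y)\ge2\varepsilon$ for all large $y$. By (4.2), this holds whenever $W\ge5\varepsilon$.

Put $y_j=D^{2j}$ for $J\le j\le2J$, and $x=y_{2J}$. Let
$$Y_j=y_j^{-\gamma/2}\operatorname{Re}S_{\mathcal B(y_j)},\qquad Y_j^*=y_j^{-\gamma/2}\operatorname{Re}S^*_{y_j}.$$
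The $Y_j^*$ involve disjoint sets of $b$, so they are independent. Their variances are $\nu v(y_j)/2$.

Expand the characteristic functions of $(Y_j,Y_{j'})$ and $(Y_j^*,Y_{j'}^*)$ to the largest even order $n\le(\log x)^\kappa$. By (∗) and Khintchine's inequality, at arguments $|t|,|t'|\le(\log x)^{\kappa/3}$ they differ by
$$\ll\exp\big(2(\log x)^{\kappa/3}-(\log x)^{1/3}\big)+O\big((\log x)^{\kappa/3}/\sqrt n\big)^n.$$

Fix a smooth $\phi:\mathbb R\to[0,1]$, supported on $[0,3]$ and equal to $1$ on $[1,2]$. Put $\lambda_j=((1-\varepsilon)\nu v(y_j)\log J)^{1/2}$. By Fourier inversion and the rapid decay of $\hat\phi$, replacing $Y$ by $Y^*$ changes each of
$$\mathbb E\phi(Y_j-\lambda_j),\qquad\mathbb E\,\phi(Y_j-\lambda_j)\phi(Y_{j'}-\lambda_{j'})$$
by $O(J^{-3})$. The Berry–Esseen theorem applies to $Y_j^*$ with error $O(y_j^{-\gamma/2})$. It gives $\mathbb E\phi(Y_j^*-\lambda_j)\ge J^{-1+\varepsilon/2}$ for large $J$.

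Hence $\Sigma_J=\sum_j\phi(Y_j-\lambda_j)$ has mean $\gg J^{\varepsilon/2}$ and variance at most $\mathbb E\Sigma_J+O(1/J)$. So $\mathbb P(\Sigma_J=0)\to0$, and almost surely $\Sigma_J>0$ for infinitely many $J$.

Since $\log\log y_j\sim\log J$, it follows from (4.1), (4.2) and Lemma 4.1 that the limsup is at least $\sqrt{(1-\varepsilon)\nu(W-3\varepsilon)}-\varepsilon$, almost surely on $\{W\ge5\varepsilon\}$. Letting $\varepsilon\to0$ along a sequence completes the proof of Theorem 5. ∎

## 5. Applications of Theorem 5

**Proof of Theorem 1.** For $\mathcal A=\mathcal P_c$ and small $\eta$, (A1) follows from (2.2), (A2) is Theorem 3, and (A3) follows from Lemmas 2.2 and 2.3. ∎

**The Rademacher case.** Suppose the squarefree members of $\mathcal P_c$ have relative density $6/\pi^2$. This is known for $1<c<149/87$ [BBBSW]. Then Theorem 5 applies to them, with $\nu=2$ and
$$W=\frac6{\pi^2}\sum_{\substack{s=a/b\in\Gamma_c\\ab\text{ squarefree}}}\frac{f(s)}{H(s)H(s^{1/c})}\prod_{p\mid ab}\frac p{p+1}.$$

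All the upper bounds in (A1)–(A3) pass to subsets, so only $\rho(s)$ needs computing. In Lemma 2.2 the pairs are $(ag,bg)$ with $g=\lfloor\lambda t^c\rfloor$. By Lemma 2.1, $g$ is equidistributed to every fixed modulus among the $t$ with $\{\lambda t^c\}<1/a$. Sieving by $p^2$ for $p\le z$ gives the stated local factors. By the density hypothesis, the non-squarefree members of $\mathcal P_c$ that survive this sieve have relative density tending to $0$ as $z\to\infty$. This proves the formula.

**Proof of Corollary 4.** Discard finitely many $n$ so that $P$ is increasing, and let $\mathcal A$ be its set of values. Put $d=\deg P$, $\gamma=1/d$ and $N=x^\gamma$.

Let $a_d$ be the leading coefficient. If $p^a\mid P(n)$, then $v_p(n-\xi)\ge(a-v_p(a_d))/d$ for some root $\xi\in\overline{\mathbb Q}_p$. So the number of multiples of $q$ in $\mathcal A(x)$ is
$$\ll d^{\omega(q)}\Big(1+N\prod_{p^a\|q}p^{-\lceil a/d\rceil}\Big).$$
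This gives (A1), and it is $O(Nq^{-1/(2d)})$ for all $q\le x$.

By [KSX], the equation $m_1m_2=m_3m_4$ has $O(N^{2-\eta_1})$ solutions in $\mathcal A(x)$ with $\{m_1,m_2\}\ne\{m_3,m_4\}$, for some $\eta_1\in(0,1)$. Two distinct pairs with the same ratio $s\ne1$ give such a solution. Hence $C_x(s)\ll N^{1-\eta_1/2}$ uniformly for $s\ne1$. So (A3) holds for small $\eta$, with $\rho$ supported at $1$.

For (A2), take $x=4UV$. The fourth power of the norm is at most the number of $(u,u',v,v')$ with $uv,uv',u'v,u'v'\in\mathcal A$. Those with $u\ne u'$ and $v\ne v'$ number $O(N^{2-\eta_1+o(1)})$, by the divisor bound. The rest number at most twice the number of edges times the maximum degree. By Lemma 3.1 this is $\ll N^2(\log x)^{O(1)}\min(U,V)^{-1/(2d)}$.

Apply Theorem 5 to $\mathcal A$, or to its squarefree members. ∎

## 6. The transition: proof of Theorem 2

Write $\gamma=1/c$, $\mu=\delta(1-\delta)$ and $T=T(x)$.

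**Proposition 6.1.** *Suppose $\gamma\to1$ and $1-\gamma\gg(\log x)^{-2}$. Put*
$$B_0=(\mu x)^{-1/2}\Big(S_c(x)-\delta\sum_{m\le x}f(m)\Big).$$
*Then $\|B_0\|_2\to1$, and $(B_0,T)\xrightarrow{d}(Z',\sqrt{W_\infty}Z)$, where $Z'$ is a further independent standard complex Gaussian.*

In other words, $\mathcal P_c$ behaves like a random set of density $\delta$. For random sets, Xu [X] observed the factor $\sqrt{1-\delta}$.

*Proof.* We have $\mu=x^{-o(1)}$. Also $1-\delta\asymp\min(1,(1-\gamma)\log x)$, so $1-\gamma=o(1-\delta)$.

We use van der Corput's tests [Ti, Theorems 5.9 and 5.11]. On an interval of length at most $V$, where $V\ge1$,
$$\sum e(g(v))\ll V\lambda_2^{1/2}+\lambda_2^{-1/2}\ \text{ if }|g''|\asymp\lambda_2,\qquad\sum e(g(v))\ll V\lambda_3^{1/6}+V^{1/2}\lambda_3^{-1/6}\ \text{ if }|g'''|\asymp\lambda_3.$$
Applying the first test dyadically gives, for every interval $I\subset[1,x]$,
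$$\sum_{v\in I}e(\lambda v^\gamma)\ll x^{3/4+o(1)}\qquad(x^{-1/2}\le|\lambda|\le x^{1/2}).\tag{6.1}$$
By Erdős–Turán, the points $m^\gamma$ with $m\in I$ have unnormalised discrepancy $O(x^{3/4+o(1)})$ modulo $1$.

*Step 1: Fourier approximation.* We have $m\in\mathcal P_c$ exactly when $\{-m^\gamma\}<(m+1)^\gamma-m^\gamma$. For $m\le x$, the mean value theorem gives
$$(m+1)^\gamma-m^\gamma=\delta+O\big((1-\gamma)\delta(x/m)^{1/2}\big).$$
Let $\chi(t)=1_{\{-t\}<\delta}$. By the discrepancy bound on dyadic intervals, $1_{\mathcal P_c}(m)=\chi(m^\gamma)$ for all but $O((1-\gamma)\delta x+x^{3/4+o(1)})=o(\mu x)$ integers $m\le x$.

For $h\ne0$ we have $|\hat\chi(h)|\le\min(2\mu,1/|h|)$. Together with Parseval's identity, this gives
$$\sum_{h\ne0}|\hat\chi(h)|^2=\mu,\qquad\sum_{t\ne0}|\hat\chi(qt)|^2\ll\mu/q\quad(q\ge1).\tag{6.2}$$
Put $M=\mu^{-1}\log x=x^{o(1)}$, and define
$$b_m=\frac{1_{m\le x}}{\sqrt{\mu x}}\sum_{0<|h|\le M}\hat\chi(h)e(hm^\gamma),\qquad B=\sum_mb_mf(m).$$
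The square of the Fourier tail of $\chi$ has integral $O(1/M)=o(\mu)$ and total variation at most $x^{o(1)}$. Koksma's inequality [KN] therefore gives $\|B-B_0\|_2\to0$. We work with $B$ from now on.

Below, $(w_m)$ denotes the coefficient sequence of either $B$ or $T$. In both cases $|w_m|\le x^{-1/2+o(1)}$.

*Step 2: a bilinear bound.* We claim that for fixed $\theta>0$,
$$\big\|(b_{uv})_{u,v>x^\theta}\big\|_{\rm op}\le x^{-\theta/12+o(1)}.\tag{6.3}$$
Fix $h$ and dyadic ranges $x^\theta\le U\le V$ with $UV\le x$. An off-diagonal Gram entry of the matrix $(e(h(uv)^\gamma)1_{uv\le x})$ is a sum of $e(h(u^\gamma-u'^\gamma)v^\gamma)$ over a subinterval of $[V,2V)$.

Here $V^{-2}x^{-o(1)}\le\lambda_3\le V^{-1}x^{o(1)}$, so the entry is $O(V^{5/6}x^{o(1)})$. The squared norm is thus $\ll V+UV^{5/6}x^{o(1)}\ll x^{1-\theta/6+o(1)}$. Summing over $h,U,V$ and normalising proves (6.3).

*Step 3: short correlations.* Let $\sigma=1/100$. For $d,a,a'\le x^\sigma$ with $(a,a')=1$, put
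$$r_w(d;a,a')=d\sum_vb_{dav}\overline{w_{da'v}}.$$
We claim that, uniformly in $d$,
$$\sum_{a,a'}\big|r_w(d;a,a')-1_{w=b}\,1_{a=a'=1}\big|^2\to0.\tag{6.4}$$

Expand in frequencies $h,h'$, with $h'=0$ in the case of $T$. By (6.1), the terms with $|ha^\gamma-h'a'^\gamma|\ge x^{-1/2}$ contribute $O(x^{-1/5})$ to $r_w$, which is negligible in (6.4). For $T$ there are no other terms.

Now take $w=b$. If $a=a'=1$, the other terms have $h=h'$, and they contribute $1+o(1)$ by (6.2).

In general, the other terms satisfy $|h'/h-(a/a')^\gamma|<x^{-1/2}$. Since $M=x^{o(1)}$, this determines $h'/h$ as a single reduced positive fraction $p/q$. By (6.2) and Cauchy–Schwarz, these terms contribute
$$\ll\frac1{\max(a,a')\sqrt{pq}}.$$

The numbers $(a/a')^\gamma$ are $x^{-3\sigma}$-separated, so distinct $a/a'$ give distinct $p/q$. Over any $O(A^2)$ distinct pairs $(p,q)$ we have $\sum1/(pq)\ll\log^22A$. So the range $\max(a,a')\sim A$ contributes $O(A^{-2}\log^22A)$ to (6.4), which is summable over dyadic $A$.

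It remains to treat a fixed $a/a'\ne1$. If $p/q$ exists for it, then $pq\to\infty$, because $p/q\to a/a'$ while
$$|p/q-a/a'|\gg_{a,a'}1-\gamma>0.$$
This proves (6.4).

*Step 4: the quadratic variation.* We use a window of primes, as in Kátai's criterion [K]. Fix $0<\varepsilon<\sigma/2$ and put $y=x^{\varepsilon^2}$. From now on $p$ runs over the primes in $(y,x^\varepsilon]$, and $\omega(m)$ counts those dividing $m$. Put $\mathcal L=\sum1/p=\log(1/\varepsilon)+o(1)$.

For $F=\sum w_mf(m)$ write $F_p=\sum_{p\mid m}w_mf(m)$. We claim that, in $L^2$,
$$\frac1{\mathcal L}\sum_pB_pF_p\to0,\qquad\frac1{\mathcal L}\sum_pB_p\overline{F_p}\to\begin{cases}1,&F=B,\\0,&F=T.\end{cases}\tag{6.5}$$

The first sum has coefficients $O(x^{-1+o(1)})$. They are supported on the $O(x^2/y)$ integers up to $x^2$ divisible by some $p^2$. This proves the first limit.

The second sum is $\sum_{(a,a')=1}k(a,a')f(a/a')$, where
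$$k(a,a')=\mathcal L^{-1}\sum_{g>y}b_{ga}\,\omega(g)\overline{w_{ga'}}.$$
The $f(a/a')$ are orthonormal. There are three ranges.

- For $a>y$, (6.3) gives $\sum|k(a,a')|^2\le x^{-\varepsilon^2/6+o(1)}\sum_{g,a'}|w_{ga'}|^2=o(1)$.
- For $a\le y$ and $a'>x^\sigma$, the trivial bound $|k(a,a')|\le x^{o(1)}/a'$ gives a sum of squares at most $yx^{-\sigma+o(1)}=o(1)$.
- For $a\le y$ and $a'\le x^\sigma$, the coefficient $k(a,a')=\mathcal L^{-1}\sum_pp^{-1}r_w(p;a,a')$ is a convex combination, and (6.4) applies.

This proves (6.5).

*Step 5: integration by parts.* This is a torus version of the Malliavin–Stein argument [NP]. Write $f(p)=e^{i\vartheta_p}$ and $D_p=-i\,\partial/\partial\vartheta_p$, so that $D_pf(m)=v_p(m)f(m)$. Counting multiples of the $p^2$ gives
$$\|F_p\|_2\le\frac{x^{o(1)}}{\sqrt p},\qquad\|D_pF-F_p\|_2\le\frac{x^{o(1)}}p,\qquad\Big\|\sum_p(D_pB_p-B_p)\Big\|_2=o(1).\tag{6.6}$$
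By (6.4) with $a=a'=1$ and $d=1,p,pp'$,
$$\Big\|B-\mathcal L^{-1}\sum_pB_p\Big\|_2^2=\sum_m|b_m|^2\Big(1-\frac{\omega(m)}{\mathcal L}\Big)^2=\frac1{\mathcal L}+o(1).\tag{6.7}$$

Fix $\xi,\zeta\in\mathbb C$. For $0\le u\le1$ put
$$F=u\xi B+\zeta T,\qquad\Psi=e^{i\operatorname{Re}F},\qquad\varphi(u)=\mathbb E\Psi.$$
Then $D_p\Psi=\frac i2(D_pF-\overline{D_pF})\Psi$. Using (6.5)–(6.7) and integrating by parts in each $\vartheta_p$,
$$\begin{aligned}\mathbb E[B\Psi]&=-\mathcal L^{-1}\sum_p\mathbb E[B_pD_p\Psi]+O(\mathcal L^{-1/2})+o(1)\\&=\frac i{2\mathcal L}\,\mathbb E\Big[\Psi\sum_pB_p(\overline{F_p}-F_p)\Big]+O(\mathcal L^{-1/2})+o(1)\\&=\tfrac i2u\bar\xi\,\varphi(u)+O(\mathcal L^{-1/2})+o(1),\end{aligned}$$
uniformly in $u$. Since $\varepsilon$ is arbitrary, the total error is $o(1)$.

Replacing $F$ by $-F$ and conjugating gives $\mathbb E[\bar B\Psi]=\frac i2u\xi\varphi(u)+o(1)$. Therefore
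$$\varphi'(u)=\tfrac i2\,\mathbb E[(\xi B+\bar\xi\bar B)\Psi]=-\tfrac12u|\xi|^2\varphi(u)+o(1).$$
Hence $\varphi(1)=e^{-|\xi|^2/4}\varphi(0)+o(1)$. With (1.1), this proves the joint convergence. Finally, $\|B\|_2\to1$ by (6.4) with $d=1$. ∎

**Proof of Theorem 2.** If $(1-\delta)\ell\to0$, then, as in [ZZ],
$$\Big\|S_c(x)-\sum_{m\le x}f(m)\Big\|_2^2\le(1-\delta)x+O(1)=o(x/\ell).$$
So (1.1) gives (a) with $\lambda=0$.

In the other cases $1-\gamma\ge(1-\delta)/\log x\gg(\log x)^{-2}$, so Proposition 6.1 applies. The identity
$$S_c(x)=\sqrt{\mu x}\,B_0+\delta\sqrt{x/\ell}\;T$$
then gives (b). It also gives (a), because $\sqrt\lambda Z'+\sqrt{W_\infty}Z$ has the law of $\sqrt{W_\infty+\lambda}\,Z$.

By Harper's theorem, the normalised sums in (a) and (b) are bounded in $L^{3/2}$, and $\mathbb E\sqrt{W_\infty}<\infty$. So their first absolute moments converge. The formula for $\mathbb E|S_c(x)|$ follows by passing to subsequences along which $(1-\delta)\ell$ converges in $[0,\infty]$. ∎
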